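\documentclass[notitlepage,aps,prx,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Thermal order of events and violation of a causal inequality\\ by gravitationally interacting quantum clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent When quantum clocks attract each other gravitationally, an event that is sharp in the frame of one clock is spread out in the frame of another. It has been an open question whether this relativity of localisability can lead to the violation of a causal inequality. Here we solve exactly the model of two gravitationally interacting perfect clocks, each of which triggers an arbitrary operation at a sharp reading. For commuting operations, the probability of each order follows a Fermi--Dirac law, and no state of forward-running clocks makes the order certain. For non-commuting operations we obtain the evolution in closed form, and it is not a quantum switch. It violates a causal inequality for every state of forward-running clocks and every non-zero gravitational coupling, without post-selection. The violation can approach the algebraic maximum, and its optimal size is fixed, within a factor of two, by the unsharpness of the order of the events.
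\end{abstract}

\maketitle

\section*{Introduction}
\noindent
In a theory with no external time, an event has to be specified by what a clock shows when it happens~\cite{PW,GLM}. A running quantum clock has an uncertain energy, and so it dilates the time of its neighbours by an uncertain amount~\cite{CGB,SA}. Castro-Ruiz, Giacomini, Belenchia and Brukner~\cite{CGBB} built a framework of time reference frames on these two facts. They showed that the temporal localisability of an event depends on the frame, and that an event is an ordinary unitary dilation in the frame of the clock that triggers it.

Two gravitational situations with events were solved in Ref.~\cite{CGBB}. In the first, two clocks attract each other but only one triggers an event. In the second, the gravitational switch~\cite{Zych}, both clocks trigger events but their mutual attraction is left out. To our knowledge the case with both ingredients has not been solved. Three questions depend on it.

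i) How well can two events be ordered? Known limits bound the spread of clock readings~\cite{CGB,Berger} or exclude perfect synchronisation~\cite{BL}. They leave room for two well-separated events to have a certain order.

ii) Does each clock remain a good reference frame when the other one also triggers an event? Unitarity in a clock's frame is tied to the constancy of its rate~\cite{Rijavec}, and it can be restored by a Faddeev--Popov measure whenever that measure exists~\cite{CS}. To apply either result one has to know what the events do to the rates.

iii) Can gravitating quantum systems violate a causal inequality~\cite{OCB,Branciard}? This question was raised in Ref.~\cite{CGBB}. Discrete multi-clock history states realise coherently controlled orders~\cite{BKGB}, but such control never gives a violation~\cite{Wechs,PS}. A similar question was left open for clocks of bounded energy~\cite{HSC}. The violations obtained with temporally extended field modes~\cite{Ho} and with time-delocalised subsystems~\cite{WBO} involve neither gravity nor events at sharp clock readings.

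In this work we answer the three questions within the model of Ref.~\cite{CGBB}, to all orders in its coupling. A single conserved operator $K$ governs the answers. It measures the delay between the events in units of $\ell=G\hbar/(c^4d)$, where $d$ is the distance between the clocks. For i), the probability that $\B$'s event precedes $\A$'s is the expectation value of $E=(1+e^{2\pi K})^{-1}$, which is never $0$ or $1$. For ii), the clocks keep running forwards if and only if the two operations commute on the input state. For iii), a causal inequality is violated for every state of forward-running clocks, and the optimal excess over the causal bound lies between $2\av{E(1-E)}$ and $4\av{E(1-E)}$. These are statements about an idealised model, and the correlations do not in general come from a process matrix. We return to both points in the Discussion.

\section*{Results}

\subsection*{Two events triggered by gravitating clocks}
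\noindent
We set $\hbar=1$. Let $\A$, $\B$ and $\mathrm{C}$ be perfect clocks, each with Hilbert space $L^2(\mathbb{R})$ and $[T_I,H_I]=i$. Clock $\mathrm{C}$ is far from the other two. A system $\mathrm{S}$ and two ancillas $\mathrm{a}$, $\mathrm{b}$ have finite dimension and no free evolution. The history state obeys
\begin{equation}\label{constraint}
(H_\mathrm{C}+H)\ket{\Psi}=0,\qquad
H=D_\A+D_\B-\tfrac{\ell}{2}(D_\A D_\B+D_\B D_\A),\qquad D_I=H_I+f_I(T_I),
\end{equation}
with $\ell>0$. The Hermitian pulse $f_\A$ acts on $\mathrm{Sa}$, the pulse $f_\B$ acts on $\mathrm{Sb}$, and $D_I$ is the whole gravitating energy of laboratory $I$. For $f_\B=0$ this is Eq.~(12) of Ref.~\cite{CGBB}, with $\lambda=-\ell$. In the frame of $\mathrm{C}$ the constraint is the Schr\"odinger equation $i\partial_t\psi=H\psi$.

Each event is triggered at reading $0$. We take $f_I$ smooth and supported in $[-\epsilon,\epsilon]$, with a fixed time-ordered exponential $\mathrm{T}\exp(-i\int f_I)=U_I$, and define sharp events by $\epsilon\to0$. In \emph{Supplementary Notes 1 and 2} we prove that the evolution has a strong limit which depends only on $U_\A$ and $U_\B$. Neither the pulse shapes nor the operator ordering in Eq.~(\ref{constraint}) affect it.

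Away from the events the clocks evolve under
\begin{equation}
H_0=H_\A+H_\B-\ell H_\A H_\B=\frac{1-R_\A R_\B}{\ell},\qquad R_\A=1-\ell H_\B,\quad R_\B=1-\ell H_\A .
\end{equation}
The redshift operator $R_I=i[H_0,T_I]$ is the rate of clock $I$. We call a state $\ket{\Omega}$ of the two clocks \emph{forward} if it is spectrally supported on $R_\A>0$, $R_\B>0$. It may be entangled. Throughout, the state approaches $e^{-itH_0}\ket{\Omega}\otimes\ket{\chi}_\mathrm{Sab}$ as $t\to-\infty$, with $\ket{\Omega}$ forward, and $\av{\cdot}$ is the expectation value in $\ket{\Omega}$.

The operator that controls the order of the events is
\begin{equation}\label{K}
K=\frac{R_\B T_\A-R_\A T_\B}{\ell}.
\end{equation}
It generates the rescaling $(R_\A,R_\B)\to(e^{\theta}R_\A,e^{-\theta}R_\B)$. It therefore commutes with $H_0$ and preserves the forward states, on which it has absolutely continuous spectrum $\mathbb{R}$. Classically, event $I$ happens at $t=\tau_I=-T_I/R_I$, and $K=R_\A R_\B(\tau_\B-\tau_\A)/\ell$. So $K>0$ is the classical condition for $\A$ to act first.

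\subsection*{Temporal localisability of commuting events}
\noindent
Suppose first that $[U_\A,U_\B]=0$, which includes the single event of Ref.~\cite{CGBB}. With $\Theta$ the Heaviside function, the solution is
\begin{equation}\label{commuting}
\psi(t)=U_\B^{\Theta(T_\B)}U_\A^{\Theta(T_\A)}\,e^{-itH_0}\ket{\Omega}\otimes\ket{\chi}.
\end{equation}
The normalised state in the frame of $\A$ is obtained by conditioning the history state on the reading $t_\A$ and multiplying by $|1-\ell D_\B|^{1/2}$, the square root of $\A$'s rate. This factor is the Faddeev--Popov measure of Ref.~\cite{CS} for the present case. In \emph{Methods (Probability of each order)} we prove the following.

\medskip\noindent\textbf{Result 1.} \emph{Let the events commute and let $\ket{\Omega}$ be any forward state. In the frame of $\A$, at $\A$'s event, the probability density of $\B$'s reading is positive almost everywhere. The probability that $\B$'s event has already happened is $\av{E}$, where}
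\begin{equation}\label{fermi}
E=\frac{1}{1+e^{2\pi K}} .
\end{equation}
\emph{In the frame of $\B$, at $\B$'s event, the probability that $\A$'s event has not yet happened is also $\av{E}$. In particular, $0<\av{E}<1$.}
\medskip

The two frames disagree about which event is sharp, but they agree about the probability of each order. No preparation confines the other clock's reading to an interval, or even to a half-line. For $\ell=0$, by contrast, the order is the projector $\Theta(T_\B-T_\A)$ and can be made certain. Gravity rounds this step into a Fermi function of width $\ell/2\pi$.

\subsection*{Evolution with non-commuting events}
\noindent
For general operations, define
\begin{equation}
W=U_\A^\dagger U_\B^\dagger U_\A U_\B,\qquad q=e^{-2\pi\kappa},
\end{equation}
where $\kappa\neq0$ is a spectral value of $K$. Let $(\Pi\psi)(t_\A,t_\B)=e^{2i(t_\A+t_\B)/\ell}\psi(-t_\A,-t_\B)$. This unitary reverses both readings and both rates, and commutes with $H_0$ and $K$. In \emph{Methods (Exact history state)} we construct the solution at all times, Eq.~(\ref{solution}), and deduce its late-time form.

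\medskip\noindent\textbf{Result 2.} \emph{For all $U_\A$, $U_\B$ and $\ket{\chi}$, and every forward $\ket{\Omega}$, the state approaches}
\begin{equation}\label{out}
e^{-itH_0}\big[\cT(K)+\Pi\,\cB(K)\big]\ket{\Omega}\otimes\ket{\chi}
\end{equation}
\emph{in norm as $t\to+\infty$, where}
\begin{equation}\label{TB}
\cT(\kappa)=U_\B U_\A\,\frac{1-q}{1-qW^\dagger},\qquad
\cB(\kappa)=\sqrt{q}\;\frac{W^\dagger-1}{1-qW^\dagger},\qquad \cT^\dagger\cT+\cB^\dagger\cB=1 .
\end{equation}

In the first term of Eq.~(\ref{out}) both clocks have passed their events and run forwards. In the second, both have turned round and run backwards. The symmetry between the parties is manifest in the equivalent form
\begin{equation}\label{bose}
\cT^{-1}=(1+n)\,(U_\B U_\A)^{-1}-n\,(U_\A U_\B)^{-1},\qquad n=\frac{1}{e^{2\pi\kappa}-1},
\end{equation}
because $\kappa\to-\kappa$ exchanges $1+n$ and $-n$. The two branches of a quantum switch, $U_\B U_\A$ and $U_\A U_\B$, are the limits $\kappa\to+\infty$ and $\kappa\to-\infty$.

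Result 2 settles question ii). The probability of reversal is $P=\|\cB(K)\ket{\Omega}\otimes\ket{\chi}\|^2$, and Eq.~(\ref{TB}) gives
\begin{equation}\label{iff}
P=0\quad\Longleftrightarrow\quad U_\A U_\B\ket{\chi}=U_\B U_\A\ket{\chi}.
\end{equation}
The state in the frame of $\A$, weighted by the rate as above, has squared norm $1+P$ before $\A$'s event and $1-P$ after it. The jump is possible because $U_\A$ does not commute with $\A$'s rate, which contains $f_\B$. Thus, for two non-commuting events, no choice of initial clock state keeps the redshift operators positive. A measure that restores unitarity in the sense of Ref.~\cite{CS} cannot then be the rate alone.

\subsection*{Violation of a causal inequality}
\noindent
Let the parties receive inputs $x$ and $y$, which select $U_\A$ and $U_\B$. The states $\ket{\Omega}$ and $\ket{\chi}$ do not depend on the inputs. At a late time each party measures their own ancilla and produces an output, $a$ or $b$. They may also use their own input and the sign of their own clock's reading.

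Correlations $p(a,b|x,y)$ are \emph{causal} if they are a mixture of correlations in which $\B$ cannot signal to $\A$ and correlations in which $\A$ cannot signal to $\B$. In the game ``guess your neighbour's input'', $x$ and $y$ are independent uniform bits, and the parties win if $a=y$ and $b=x$. Causal correlations satisfy~\cite{Branciard}
\begin{equation}\label{gyni}
p_\mathrm{win}\le\tfrac12 .
\end{equation}

For $\ell=0$ this bound holds for every clock state. It continues to hold if a mass in superposition gives the clocks constant positive rates, as in the gravitational switch. Indeed, for each mass position and each pair of initial readings, the readings move along a straight line. Almost every such line misses the point $(0,0)$ and yields $U_\B U_\A\ket{\chi}$ or $U_\A U_\B\ket{\chi}$. The state of $\mathrm{Sab}$ is then a mixture of the two orders, with weights independent of the inputs.

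The mutual attraction of the clocks changes this conclusion.

\medskip\noindent\textbf{Result 3.} \emph{Let $\ell>0$ and let $\ket{\Omega}$ be any forward state.}

\emph{(a) There is a strategy, independent of $\ell$ and $\ket{\Omega}$, in which only the ancillas are read and}
\begin{equation}\label{wina}
p_\mathrm{win}=\tfrac12+\tfrac12\av{g(K)}>\tfrac12,\qquad g(\kappa)=\frac{1}{1+2\cosh2\pi\kappa}.
\end{equation}
\emph{If every run with reversed clocks is counted as lost, it still achieves $\frac12+\frac12\av{g(K)^2}$. If a run is counted as lost unless the clocks emerge in their undisturbed state $e^{-itH_0}\ket{\Omega}$, it still achieves $\frac12+\frac12\av{g(K)}^2$.}

\emph{(b) There is a strategy that uses the signs of the clock readings and achieves}
\begin{equation}\label{winb}
p_\mathrm{win}=\tfrac12+\tfrac12\av{\sech^2\pi K}=\tfrac12+2\av{E(1-E)}.
\end{equation}
\emph{Its supremum over forward states is $1$.}

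\emph{(c) In any two-party game with scores in $[0,1]$, no strategy of any finite dimension exceeds the causal bound by more than $4\av{E(1-E)}$.}
\medskip

The proofs are in \emph{Methods (Winning strategies)} and \emph{Methods (Upper bound on the violation)}. No run is discarded in any of the three statements. The operator $E(1-E)$ would vanish if the order were a sharp observable. Parts (b) and (c) show that this unsharpness determines the best violation of Eq.~(\ref{gyni}) within a factor of two, for every forward state.

If $K$ is concentrated near a large value $\kappa$, the violation is of order $e^{-2\pi|\kappa|}$. For clocks with overlapping wave packets it appears already at first order in $G$. Fix a state whose energy wave function is continuous and compactly supported, and let $\varrho$ be its probability density for $T_\A-T_\B$. In \emph{Methods (Weak coupling)} we show that Eq.~(\ref{wina}) becomes
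\begin{equation}\label{weak}
p_\mathrm{win}=\frac12+\frac{\ell\,\varrho(0)}{6\sqrt3}+o(\ell)\qquad(\ell\to0).
\end{equation}

\section*{Discussion}
\noindent
We have solved the constraint for two events triggered by gravitationally interacting clocks. The solution turns the relativity of localisability into an exact law for the order of events, gives a necessary and sufficient condition for the clocks to keep running forwards, and produces correlations that no quantum control of causal order can reproduce.

The mechanism has a geometric reading. At fixed energy of $\mathrm{C}$, the constraint is a Klein--Gordon equation in which the two clock readings are light-cone coordinates and $K$ generates boosts. Non-commuting events place an Aharonov--Bohm flux~\cite{AB}, with holonomy $W$, at the point where both clocks read zero. The Fermi and Bose factors have the same mathematical origin as in the Unruh effect~\cite{Unruh,BW}, from which we borrow the expansion in boost modes. The reversed branch is analogous to the backward world lines of Stueckelberg and Feynman~\cite{Feynman}, whose propagator has been discussed in connection with causal games in Ref.~\cite{Drezet}.

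This picture explains why there is no conflict with the no-go theorems of Refs.~\cite{Wechs,PS,SV}, which assume that each operation is used once. For $\kappa>0$,
\begin{equation}
\cT=(1-q)\sum_{k\ge0}q^k\;U_\B U_\A\,\big(U_\B^\dagger U_\A^\dagger U_\B U_\A\big)^k .
\end{equation}
The $k$th term is the operation accumulated along a history that circles the flux $k$ extra times. Each party programs one unitary at one sharp reading, exactly as the definition of an event in Ref.~\cite{CGBB} requires. The outcome is nevertheless not linear in that unitary. In fact Eq.~(\ref{winb}) can exceed $0.7592$, an upper bound on $p_\mathrm{win}$ for all process matrices~\cite{LC}. Once clocks gravitate, therefore, a sharp event in a time reference frame is not a closed laboratory in the sense of Ref.~\cite{OCB}. Whether gravity can realise a \emph{process matrix} that violates a causal inequality remains open.

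We have kept the idealisations of Ref.~\cite{CGBB}: the clocks are perfect, their distance is classical, the events are sharp, and both parties act on $\mathrm{S}$ with no propagation delay. We have also treated the lowest-order gravitational interaction as exact. A reversed clock requires an energy above $c^4d/G$, where that interaction is not reliable, and the states that bring Eq.~(\ref{winb}) close to $1$ are also far from the weak-field regime. The last variant of Result 3(a) needs only weak-field initial and final states, but large intermediate energies still contribute to it. Our results thus establish what the framework implies, and should not be read as a laboratory prediction. It would be interesting to learn whether Eq.~(\ref{bose}) survives when the gravitational field and the system $\mathrm{S}$ propagate causally.

\section*{Methods}

\subsection*{Adapted coordinates for the clocks}
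\noindent
We use units with $\ell=1$ and write $u=t_\A$, $v=t_\B$. Set
\begin{equation}\label{gauge}
\psi=e^{i(u+v)}\,V\phi,\qquad V=U_\B^{\Theta(v)}U_\A^{\Theta(u)} .
\end{equation}
After the phase is removed, $R_\A=i\partial_v$, $R_\B=i\partial_u$, $K=i(u\partial_u-v\partial_v)$ and $H_0=1+Q$ with $Q=\partial_u\partial_v$. We drop the constant $1$, which contributes a global phase. Define
\begin{equation}\label{Phi}
\hat\phi(u,p)=\frac{1}{\sqrt{2\pi}}\int\dd v\,e^{ipv}\phi(u,v),\qquad \Phi(s,p)=|p|^{1/2}\,\hat\phi(ps,p).
\end{equation}
The map $\phi\mapsto\Phi$ is unitary from $L^2(\dd u\,\dd v)$ onto $L^2(\dd s\,\dd p)$, and the chain rule gives
\begin{equation}
R_\A=p,\qquad Q=-i\partial_s,\qquad K=i\big(p\partial_p+\tfrac12\big),\qquad (\Pi\Phi)(s,p)=\Phi(s,-p).
\end{equation}
Free evolution is now a translation in $s$. We write $\Phi_\mathrm{in}$ for $\ket{\Omega}\otimes\ket{\chi}$ in this representation (with $V$ omitted). It is supported on $p>0$.

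The operator $K$ becomes multiplication by $\kappa$ under the unitary Mellin transform
\begin{equation}
h\in L^2(\dd p)\ \longmapsto\ h_\pm(\kappa)=\frac{1}{\sqrt{2\pi}}\int_0^\infty\dd p\;p^{-1/2+i\kappa}\,h(\pm p).
\end{equation}
We need one integral. For $\xi\in C_c^\infty(\mathbb{R}\setminus\{0\})$ and $\mathrm{Re}\,z>0$,
\begin{equation}\label{mellin}
\int_0^\infty\dd p\;p^{z-1}\hat\xi(\pm p)=\frac{\Gamma(z)}{\sqrt{2\pi}}\Big[e^{\mp i\pi z/2}\,\xi_<+e^{\pm i\pi z/2}\,\xi_>\Big],\qquad
\xi_{\lessgtr}=\int_{v\lessgtr0}\dd v\,|v|^{-z}\xi(v).
\end{equation}
To prove it, insert $e^{-\delta p}$, use $\int_0^\infty p^{z-1}e^{-(\delta\mp iv)p}\dd p=\Gamma(z)(\delta\mp iv)^{-z}$, and let $\delta\to0$. The convergence is uniform on the support of $\xi$.

\subsection*{Probability of each order}
\noindent
By Eqs.~(\ref{commuting}) and (\ref{Phi}), the state in the frame of $\A$ at reading $u$ is, up to $V$ and phases, the function $(t,p)\mapsto\Phi_\mathrm{in}(u/p-t,p)$. It has norm $1$. The factors omitted do not affect the distribution of $v$. At $u=0$ and fixed $t$, the wave function $\xi(v)$ of clock $\B$ therefore has $\hat\xi(p)=\Phi_\mathrm{in}(-t,p)$.

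This Fourier transform vanishes for $p<0$. A non-zero $L^2$ function with that property belongs to a Hardy space and vanishes only on a null set~\cite{Duren}. Integrating $|\xi(v)|^2$ over $t$ proves the first claim of Result 1.

Next take $z=\frac12+i\kappa$ in Eq.~(\ref{mellin}). The functions $\xi_{\lessgtr}/\sqrt{2\pi}$ are then the unitary Mellin transforms of the two halves of $\xi$. Eq.~(\ref{mellin}) expresses the Fourier transform as a $\kappa$-dependent unitary $2\times2$ matrix, and extends to all of $L^2$ by density. Since $|\Gamma(\frac12+i\kappa)|^2=\pi/\cosh\pi\kappa$, the entry that connects $\xi_>/\sqrt{2\pi}$ to $\hat\xi_+$ has squared modulus
\begin{equation}
\frac{e^{-\pi\kappa}}{2\cosh\pi\kappa}=\frac{1}{1+e^{2\pi\kappa}} .
\end{equation}
Inverting the matrix with $\hat\xi_-=0$ gives $\int_0^\infty|\xi|^2\dd v=\int|\hat\xi_+|^2(1+e^{2\pi\kappa})^{-1}\dd\kappa$. Integration over $t$ yields $\av{E}$.

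Exchanging $\A$ and $\B$ sends $K$ to $-K$ and $E$ to $1-E$, which proves the statement in the frame of $\B$. Finally, the Fermi function lies strictly between $0$ and $1$, and so does its average.

\subsection*{Exact history state}
\noindent
A sharp event multiplies the wave function by $U_I$ where the reading of clock $I$ crosses zero. Accordingly, let $\cD$ be the space of compactly supported functions $\psi(u,v)$ that vanish near the origin and are such that
\begin{equation}\label{domain}
U_\A^{-\Theta(u)}\psi\ \text{ is smooth on }\{v\neq0\},\qquad U_\B^{-\Theta(v)}\psi\ \text{ is smooth on }\{u\neq0\}.
\end{equation}
On $\cD$ we let $H$ act as the differential operator $H_0$ in each open quadrant. Supplementary Note 1 shows that this operator has only one self-adjoint extension, and Supplementary Note 2 shows that the extension is the sharp limit of Eq.~(\ref{constraint}). It is therefore enough to exhibit one self-adjoint extension.

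Since $U_\A^{-\Theta(u)}U_\B^\dagger U_\A^{\Theta(u)}=W^{\Theta(u)}U_\B^\dagger$, conditions (\ref{domain}) are equivalent to
\begin{equation}\label{cut}
\phi\ \text{ is smooth off the ray }\{u=0,\ v\ge0\},\qquad W^{-\Theta(u)}\phi\ \text{ is smooth on }\{v>0\}.
\end{equation}
Hence $\xi(v)=\phi(0^-,v)$ belongs to $C_c^\infty(\mathbb{R}\setminus\{0\})$, and $\phi(0^+,v)=W^{\Theta(v)}\xi(v)$.

On each half-line $s\lessgtr0$, both $\Phi$ and $-i\partial_s\Phi$ are square integrable, the latter being the transform of $Q\phi$. So $\Phi$ has boundary values $\Phi(0^\pm,\cdot)\in L^2(\dd p)$. Because $u=ps$, the value at $s=0^-$ comes from $u=0^-$ when $p>0$ and from $u=0^+$ when $p<0$. At $s=0^+$ the sides are exchanged.

We now apply Eq.~(\ref{mellin}) with $z=1+i\kappa$, for which $e^{i\pi z/2}=-\sqrt q\,e^{-i\pi z/2}$. Up to the common factor $\Gamma(z)e^{-i\pi z/2}/2\pi$,
\begin{equation}
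\begin{pmatrix}\Phi_+\\ \Phi_-\end{pmatrix}_{s=0^-}=\begin{pmatrix}\xi_<-\sqrt q\,\xi_>\\ W\xi_>-\sqrt q\,\xi_<\end{pmatrix},\qquad
\begin{pmatrix}\Phi_+\\ \Phi_-\end{pmatrix}_{s=0^+}=\begin{pmatrix}\xi_<-\sqrt q\,W\xi_>\\ \xi_>-\sqrt q\,\xi_<\end{pmatrix}.
\end{equation}
Direct multiplication shows that $\Phi(0^+)=\cS\,\Phi(0^-)$, with
\begin{equation}\label{S}
\cS(\kappa)=\frac{1}{W-q}\begin{pmatrix}(1-q)W&\sqrt q\,(1-W)\\ \sqrt q\,(1-W)&1-q\end{pmatrix}.
\end{equation}
This matrix is unitary for every $\kappa\neq0$. Indeed, on an eigenspace $W=w$ its columns are normalised because $(1-q)^2+q|1-w|^2=|w-q|^2$, and orthogonal because $\bar w(1-w)+(1-\bar w)=0$.

It follows that $Z=\Theta(-s)+\Theta(s)\cS$ is unitary and that $Z(-i\partial_s)Z^\dagger$ is self-adjoint. The latter operator acts as $-i\partial_s$ on each half-line, with boundary condition $\Phi(0^+)=\cS\Phi(0^-)$. It therefore extends the operator defined on $\cD$. The exact solution, and with it the history state $\ket{\Psi}=\int\dd t\,\ket{t}_\mathrm{C}\otimes\psi(t)$, is
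\begin{equation}\label{solution}
\psi(t)=V\,Z\,e^{-itH_0}\ket{\Omega}\otimes\ket{\chi}.
\end{equation}
For $W=1$ we have $Z=1$ and recover Eq.~(\ref{commuting}).

We turn to the limits $t\to\pm\infty$. Under free evolution $\Theta(s)$ becomes $\Theta(s+t)$, and $\cS$ is constant because it does not act on $s$. So $Z$ can be replaced by $1$ at early times and by $\cS$ at late times, with errors that vanish in norm. Similarly $\Theta(T_I)$ becomes $\Theta(T_I+tR_I)$. As $T_I$ and $R_I$ commute and $R_I$ has no kernel, this tends strongly to $\Theta(\pm R_I)$.

At early times $V$ thus acts as $1$ on forward states, and Eq.~(\ref{solution}) has the required initial condition. On forward states $\cS=\cS_{++}(K)+\Pi\,\cS_{-+}(K)$. The first term is forward, and at late times $V$ acts on it as $U_\B U_\A$. The second has both rates negative, and $V$ acts on it as $1$. Therefore $\cT=U_\B U_\A\cS_{++}$ and $\cB=\cS_{-+}$, which is Result 2.

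Finally, the weighted state in the frame of $\A$ at reading $u\neq0$ equals $\Phi_\mathrm{in}(u/p-t,p)$ where $up<0$, and $(\cS\Phi_\mathrm{in})(u/p-t,p)$ where $up>0$. For $u<0$, the regions $p>0$ and $p<0$ contribute $1$ and $P$ to its squared norm. For $u>0$ they contribute $1-P$ and $0$. These are the norms quoted after Eq.~(\ref{iff}).

\subsection*{Winning strategies}
\noindent
Let $\mu$ be the spectral measure of $K$ in $\ket{\Omega}$. At late times both readings are positive in the first term of Eq.~(\ref{out}) and negative in the second. Tracing out the clocks, the corresponding unnormalised states of $\mathrm{Sab}$ are
\begin{equation}\label{mix}
\int\dd\mu(\kappa)\;\cT\ket{\chi}\bra{\chi}\cT^\dagger\qquad\text{and}\qquad\int\dd\mu(\kappa)\;\cB\ket{\chi}\bra{\chi}\cB^\dagger .
\end{equation}

\emph{Part (a).} Let $\mathrm{S}$ consist of two qutrits $\mathrm{S}_0$ and $\mathrm{S}_1$, and let each ancilla be a qutrit. All four start in $\ket{0}$. A party with input $x$ adds $1$ to $\mathrm{S}_x$ and adds the content of $\mathrm{S}_{1-x}$ to their ancilla, both modulo $3$. They output their own input if the ancilla is found in $\ket{0}$, and the opposite bit otherwise.

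If $x=y$, the operations commute and $\mathrm{S}_{1-x}$ stays in $\ket{0}$. The clocks are undisturbed, both ancillas stay in $\ket{0}$, and the parties win with certainty.

If $x\neq y$, they win exactly when both ancillas are non-zero. Take $x=0$ and $y=1$; the other case follows by relabelling $\mathrm{S}_0$ and $\mathrm{S}_1$. On basis states of $\mathrm{S}_0\mathrm{S}_1\mathrm{ab}$,
\begin{align}
U_\B U_\A\ket{s_0,s_1,j,k}&=\ket{s_0+1,\;s_1+1,\;j+s_1,\;k+s_0+1},\nonumber\\
U_\A U_\B\ket{s_0,s_1,j,k}&=\ket{s_0+1,\;s_1+1,\;j+s_1+1,\;k+s_0}.
\end{align}
So $W^\dagger$ maps $(j,k)$ to $(j-1,k+1)$ and leaves $\mathrm{S}$ unchanged. In particular $W^3=1$, and $(1-qW^\dagger)^{-1}=(1+qW^\dagger+q^2W^{\dagger2})/(1-q^3)$. Eq.~(\ref{TB}) gives
\begin{equation}
\cT\ket{\chi}=\ket{11}_\mathrm{S}\,\frac{\ket{01}+q\ket{22}+q^2\ket{10}}{1+q+q^2},\qquad
\cB\ket{\chi}=\sqrt q\,\ket{00}_\mathrm{S}\,\frac{-(1+q)\ket{00}+\ket{21}+q\ket{12}}{1+q+q^2}.
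\end{equation}
The probability that both ancillas are non-zero is
\begin{equation}
\frac{q^2+q+q^3}{(1+q+q^2)^2}=\frac{q}{1+q+q^2}=g(\kappa),
\end{equation}
which proves Eq.~(\ref{wina}). The only winning component with forward clocks is $e^{-itH_0}g(K)\ket{\Omega}\otimes\ket{11}_\mathrm{S}\ket{22}$. Its squared norm is $\av{g(K)^2}$, and after projection onto $e^{-itH_0}\ket{\Omega}$ its squared norm is $\av{g(K)}^2$. This proves the two variants.

\emph{Part (b).} We adapt the test for commuting versus anticommuting gates of Ref.~\cite{Chiribella}. Let $\mathrm{S}$ be a qubit. Each party applies $\sigma_x$ on input $0$ and $\sigma_z$ on input $1$. They output their own input if their final clock reading is positive, and the opposite bit otherwise.

If $x=y$, then $W=1$ and they always win. If $x\neq y$, then $W=-1$ and they win when the clocks reverse. This has probability $4q/(1+q)^2=\sech^2\pi\kappa$, which gives Eq.~(\ref{winb}). The value tends to $1$ as $\mu$ concentrates at $\kappa=0$.

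\subsection*{Upper bound on the violation}
\noindent
By Eq.~(\ref{mix}) it suffices to prove Result 3(c) at fixed $\kappa$. Let $\kappa>0$ and $\nu=q/(1+q)<\frac12$, the corresponding value of $E$. Then
\begin{equation}
\cT=U_\B U_\A\big[(1-\nu)+\nu Y\big],\qquad Y=\frac{W^\dagger-q}{1-qW^\dagger},
\end{equation}
and $Y$ is unitary.

We compare the given strategy with the causal one that applies $U_\A$, then $U_\B$, and then the measurements prescribed for positive readings. Fix the inputs, and call one minus the score the loss. Let $0\le L\le1$ be the operator whose expectation value is the loss under those measurements. The causal strategy has loss $r^2$, where $r=\|L^{1/2}U_\B U_\A\ket{\chi}\|\le1$.

The reversed branch contributes a non-negative loss. By the triangle inequality the actual loss is therefore at least
\begin{equation}
\|L^{1/2}\cT\ket{\chi}\|^2\ge\big[(1-\nu)r-\nu\big]_+^2 ,
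\end{equation}
where $[\cdot]_+$ is the positive part. The difference $r^2-[(1-\nu)r-\nu]_+^2$ is non-decreasing in $r$, so it is at most its value at $r=1$, namely $4\nu(1-\nu)$.

For $\kappa<0$ we write $\cT=U_\A U_\B(1-q^{-1})(1-q^{-1}W)^{-1}$ and argue in the same way with the opposite order. This replaces $\nu$ by $1-\nu$ and gives the same bound. Averaging over the inputs and over $\mu$ completes the proof.

\subsection*{Weak coupling}
\noindent
We restore $\ell$. Let the energy wave function $\Omega(\omega_\A,\omega_\B)$ be continuous and supported in $|\omega_I|\le M$, so that it is forward for $\ell M<1$. Write $g(\kappa)=\int\tilde g(\theta)e^{i\theta\kappa}\dd\theta$, with $\tilde g$ bounded and continuous. Then
\begin{equation}
\av{g(K)}=\ell\int\dd\omega\;\tilde g(\ell\omega)\,\av{e^{i\ell\omega K}} .
\end{equation}
The operator $e^{i\ell\omega K}$ replaces the arguments $(R_\A,R_\B)$ of the wave function by $(e^{-\ell\omega}R_\A,e^{\ell\omega}R_\B)$. As $\ell\to0$ the result tends to $\Omega(\omega_\A-\omega,\omega_\B+\omega)$, so $\av{e^{i\ell\omega K}}\to\av{e^{i\omega(T_\A-T_\B)}}$. For small $\ell$ the expectation value vanishes when $|\omega|>3M$, because the supports are disjoint. Dominated convergence and Fourier inversion give
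\begin{equation}
\frac{\av{g(K)}}{\ell}\longrightarrow2\pi\tilde g(0)\,\varrho(0)=\varrho(0)\int g\,\dd\kappa=\frac{\varrho(0)}{2\pi}\int_0^\infty\frac{\dd q}{1+q+q^2}=\frac{\varrho(0)}{3\sqrt3}.
\end{equation}
This proves Eq.~(\ref{weak}).

\section*{Supplementary Note 1: Uniqueness of the dynamics for sharp events}
\noindent
The space $\cD$ imposes no condition at the point where both clocks read zero. We show that none is needed, that is, $H$ is essentially self-adjoint on $\cD$. It is densely defined, and it is symmetric because it has the self-adjoint extension found in Methods. It remains to show that $Q^*\phi=\pm i\phi$ has no non-zero solution in $L^2$~\cite{RS}.

By Eq.~(\ref{cut}) we may treat each eigenvector of $W$ separately, and so take $\phi$ scalar and $W=w$ a phase. Suppose that $Q^*\phi=i\phi$. In the half-planes $u\lessgtr0$ we have $\partial_u\partial_v\phi=i\phi$ as distributions, so $p\,\partial_u\hat\phi=-\hat\phi$. Square integrability forces
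\begin{equation}
\hat\phi(u,p)=m(p)\,e^{-u/p}\,\Theta(up),\qquad \|\phi\|^2=\frac12\int\dd p\,|p|\,|m(p)|^2<\infty ,
\end{equation}
for some function $m$. Define
\begin{equation}
F_\pm(\zeta)=\frac{1}{\sqrt{2\pi}}\int_{\pm p>0}\dd p\;p\,m(p)\,e^{-ip\zeta}.
\end{equation}
The function $F_+$ is holomorphic in the lower half-plane and $F_-$ in the upper one. By dominated convergence, their distributional boundary values on the real axis are $i\partial_v\phi(0^\pm,v)$. By Plancherel's theorem, the area integrals of $|F_+|^2$ and $|F_-|^2$ over their half-planes add up to $\|\phi\|^2$.

By Eq.~(\ref{cut}), the equation $\partial_u\partial_v\phi=i\phi$ also holds across $u=0$ in the region $v<0$. For a test function $\xi(v)$ supported there, the pairing $\int\xi\,\partial_v\phi\,\dd v$ has a square-integrable derivative in $u$, and is therefore continuous at $u=0$. Hence $F_+=F_-$ on the negative real axis. The same argument for $w^{-\Theta(u)}\phi$ gives $F_+=wF_-$ on the positive real axis.

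Two functions that are holomorphic on opposite sides of a real interval, and have equal distributional boundary values on it, continue each other analytically. This is the edge-of-the-wedge theorem in one variable~\cite{SW}. Thus $F_\pm$ form one function $F$ that can be continued around the origin and gains a constant phase on each turn. For some real $\gamma$, the function $\zeta^{-\gamma}F$ is then single-valued and holomorphic on $\mathbb{C}\setminus\{0\}$. If its Laurent coefficients are $F_k$, then
\begin{equation}
\|\phi\|^2=\int_\mathbb{C}|F|^2\,\dd^2\zeta=2\pi\sum_{k\in\mathbb{Z}}|F_k|^2\int_0^\infty\dd r\;r^{2k+2\gamma+1}.
\end{equation}
Every radial integral diverges, so all $F_k$ vanish and $\phi=0$. For $Q^*\phi=-i\phi$ the argument is the same with the two half-planes exchanged.

\section*{Supplementary Note 2: Sharp events as a limit of smooth pulses}
\noindent
Let $H_\epsilon$ be the operator $H$ of Eq.~(\ref{constraint}) for smooth pulses supported in $[-\epsilon,\epsilon]$. It is a symmetric differential operator of second order. Its leading coefficient is constant, and its other coefficients are bounded together with all their derivatives. With $N=1+H_\A^2+H_\B^2$, the commutator $[H_\epsilon,N]$ is again of second order with such coefficients. Hence $H_\epsilon$ is bounded relative to $N$, and $[H_\epsilon,N]$ is bounded by a multiple of $N$ as a quadratic form. By Nelson's commutator theorem (Ref.~\cite{RS}, Theorem X.37), $H_\epsilon$ is essentially self-adjoint on $C_c^\infty$.

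Define $U_I^\epsilon(u)=\mathrm{T}\exp(-i\int_{-\infty}^uf_I)$, which satisfies $D_IU_I^\epsilon=U_I^\epsilon H_I$, and set
\begin{equation}
J_\epsilon=\big[U_\A^\epsilon(u)\,U_\A^{-\Theta(u)}\big]\big[U_\B^\epsilon(v)\,U_\B^{-\Theta(v)}\big].
\end{equation}
The two brackets equal $1$ outside the strips $|u|\le\epsilon$ and $|v|\le\epsilon$, respectively. So $J_\epsilon$ is unitary and tends strongly to $1$.

Take $\psi\in\cD$, and $\epsilon$ so small that $\psi$ vanishes near the square where the strips meet. Near any point of its support, at most one pulse is non-zero and at most one bracket differs from $1$. Eq.~(\ref{domain}) and $D_IU_I^\epsilon=U_I^\epsilon H_I$ then give
\begin{equation}
J_\epsilon\psi\in C_c^\infty,\qquad H_\epsilon J_\epsilon\psi=J_\epsilon H\psi .
\end{equation}
With $\eta=(H-i)\psi$, this reads $(H_\epsilon-i)^{-1}J_\epsilon\eta=J_\epsilon\psi$. Since the resolvents have norm at most $1$, it follows that $(H_\epsilon-i)^{-1}\eta\to(H-i)^{-1}\eta$. The vectors $\eta$ are dense by Supplementary Note 1, and the same argument applies with $-i$ in place of $i$. Thus $H_\epsilon\to H$ in the strong resolvent sense, which implies $e^{-itH_\epsilon}\to e^{-itH}$ strongly for each $t$ (Ref.~\cite{RS}, Theorem VIII.21).

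The pulse shapes did not enter this argument. Nor does it change if one adds to $H_\epsilon$ a real multiple of $i[D_\A,D_\B]=i[f_\A,f_\B]$, which is bounded and supported in the square. The limit is therefore independent of the Hermitian ordering chosen in Eq.~(\ref{constraint}). Finally, the violations in Result 3 are strict, so they already occur for a sufficiently long finite experiment with sufficiently short smooth pulses.

\end{document}
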